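\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}
\title{Maximal analytic extension of the D=7 selfdual string}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extremal selfdual string of $D=7$ gauged supergravity is known to have finite parallelly propagated curvature along a family of radial timelike geodesics reaching the AdS horizon. We construct in closed form an analytic continuation of the metric and the 3-form through both the AdS horizon and the string horizon. Every geodesic of the new spacetime is either complete or ends on a curvature singularity, and we determine which. An orbit crosses the AdS horizon exactly when it escapes to $r=\infty$ with nonzero asymptotic speed. We prove that no further extension exists, even with a metric that is only locally Lipschitz. The continuation through the AdS horizon also applies to a large class of brane metrics with $1/r^2$ falloff.
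\end{abstract}

\section{Introduction}

A solution living on the Randall-Sundrum wall \cite{rs} can be carried into the bulk by multiplying its metric with the warp factor $e^{-2k|z|}$. The price is usually a singularity at the AdS horizon $z=\infty$. For the Schwarzschild string, Chamblin, Hawking and Reall \cite{chr} found that the squared Riemann tensor diverges there along bound orbits, and that the curvature in a parallelly propagated frame diverges along escaping ones. Singularities of the second kind also occur for bulk gravitational waves \cite{cg}, and divergences at $z=\infty$ are a general feature of the consistent brane-world reductions of supergravity \cite{lp,clp}.

The selfdual string in the 5-brane, constructed by L\"u and Pope \cite{lp}, behaves better. They examined one parallelly propagated curvature component along escaping radial timelike geodesics and suggested that all components stay finite. Kerimo \cite{kerimo} computed the remaining components along these geodesics and found them finite. He concluded that such orbits should be continued into further copies of the spacetime, but did not construct the continuation. Bounded curvature along one family of curves does not imply that it exists.

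In this paper we construct the continuation and show that it is maximal. More precisely, we prove the following.
\begin{enumerate}
\item[(a)] The bulk solution is an open subset of an explicit real-analytic solution $\mathcal M$ of the supergravity equations, in which the AdS horizon and the string horizon $r=0$ are regular null hypersurfaces.
\item[(b)] A geodesic reaching $z=\infty$ in finite affine parameter crosses the AdS horizon if and only if it escapes to infinite $r$ with nonzero asymptotic speed. This holds for timelike, null and spacelike geodesics of any angular momentum. At a crossing the curvature and all its covariant derivatives are finite. Every incomplete geodesic of $\mathcal M$ has unbounded parallelly propagated curvature.
\item[(c)] Neither $\mathcal M$ nor its universal cover can be extended with a locally Lipschitz metric. The universal cover has no closed causal curves.
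\item[(d)] The metric continues analytically through the AdS horizon for every translation invariant $p$-brane metric whose deviation from flat space is analytic in $1/r$ and the angles and starts at order $1/r^2$. Multi-centre selfdual strings are included.
\end{enumerate}
Result (b) contains the finiteness found in \cite{kerimo}, and it also corrects the claim made there for all escaping radial orbits: those that escape with zero asymptotic speed do end on a singularity. The Lipschitz class in (c) is natural for a brane world, because it is the regularity of the metric at a thin wall.

We use several ideas from earlier work. The continuation of the six-dimensional string through $r=0$, by means of AdS embedding coordinates, is due to Gibbons, Horowitz and Townsend \cite{ght}. We adapt their coordinates so that one set covers both horizons in seven dimensions. Hickling, Lucietti and Wiseman \cite{hlw} describe the AdS horizon as the limit in which $r$ and $e^{kz}$ grow at a fixed ratio, and they constrain its geometry when it is smooth. Proving maximality by classifying geodesics is the method used for black rings in \cite{cc}. For (c) we use Sbierski's idea that holonomy obstructs Lipschitz extensions \cite{sbierski}, and turn it into a bound on Killing vectors. Such a bound for $C^2$ extensions appears in \cite{dr}.

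\section{Analytic continuation through both horizons}

We work with the bulk solution, without the modulus sign on $z$. The Randall-Sundrum spacetime consists of two copies of its part $z\ge0$. The charge $Q$ is positive, the direction $x$ along the string is noncompact, and the angles cover the whole of $S^3$. By rescaling the fields and coordinates and shifting $z$ we set $k=Q=1$. With $U=e^{-z}$ and $H=1+1/r^2$ the solution is \cite{lp}
\begin{equation}\label{sol}
\begin{aligned}
\hat g&=\frac{dU^2}{U^2}+U^2g_6, &\qquad g_6&=H^{-1}(-dt^2+dx^2)+H(dr^2+r^2d\Omega_3^2),\\
A_{(3)}&=\tfrac12U^2F_{(3)}, & F_{(3)}&=dt\wedge dx\wedge dH^{-1}+2\,\Omega_{(3)},
\end{aligned}
\end{equation}
where $\Omega_{(3)}$ is the volume form of the unit 3-sphere. The dilaton and the Yang-Mills fields vanish.

Put $\rho=Ur$ and introduce polar coordinates in the $(U,\rho)$ plane,
\begin{equation}
U=Rc,\qquad \rho=Rs,\qquad c=\cos\alpha,\qquad s=\sin\alpha .
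\end{equation}
Then $r=\tan\alpha$ and $H^{-1}=s^2$, and (\ref{sol}) becomes
\begin{align}
\hat g&=\Big(\frac{dR}{R}-\frac sc\,d\alpha\Big)^2+\frac{R^2d\alpha^2}{s^2c^2}+R^2s^2c^2(-dt^2+dx^2)+R^2d\Omega_3^2,\label{polar}\\
A_{(3)}&=R^2c^2\big(\Omega_{(3)}+sc\,dt\wedge dx\wedge d\alpha\big).\label{Apolar}
\end{align}
The original region is the quadrant $0<\alpha<\pi/2$. The string horizon lies at $\alpha=0$ and the AdS horizon at $\alpha=\pi/2$. The limit $z\to\infty$ at fixed $r$, where the curvature invariants of \cite{lp,clp} diverge, is the corner $R=0$.

The poles at both horizons can be absorbed into a single AdS$_3$ metric. Define
\begin{equation}
N=\sqrt{R^2+s^2},\qquad u=\frac{Rsc}{N},\qquad \beta=s\,\frac{dR}{R}-c\,d\alpha .
\end{equation}
Since $dR/R-dN/N=s\beta/N^2$, we have
\begin{equation}\label{du}
du=\frac RN\Big(\cos2\alpha\,d\alpha+\frac{s^2c}{N^2}\,\beta\Big).
\end{equation}
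This form never vanishes. Its $dR$ component is nonzero if $sc\neq0$, and it equals $\pm(R/N)d\alpha$ if $sc=0$. Squaring (\ref{du}) and using $\cos^22\alpha=1-4s^2c^2$ gives
\[
N^2\frac{du^2}{u^2}=\frac{s^2\beta^2}{N^2}+\frac{2\cos2\alpha}{c}\,\beta\,d\alpha+\Big(\frac{R^2}{s^2c^2}+\frac1{c^2}-4N^2\Big)d\alpha^2 .
\]
When this is subtracted from the first two terms of (\ref{polar}), all poles cancel and there remains
\begin{equation}\label{q}
q=\frac{dR^2}{R^2}-\frac{4sc}{R}\,dR\,d\alpha+(1+4R^2)\,d\alpha^2-\frac{s^2}{N^2}\,\beta^2 .
\end{equation}
Thus $\hat g=N^2[du^2/u^2+u^2(-dt^2+dx^2)]+q+R^2d\Omega_3^2$. For the bracket we use the embedding coordinates
\begin{equation}\label{TXV}
T=ut,\qquad X=ux,\qquad V=\frac1u+u(x^2-t^2),
\end{equation}
which satisfy
\begin{equation}\label{constraint}
u(R,\alpha)\,V+T^2-X^2=1 .
\end{equation}
The metric takes the form
\begin{equation}\label{ext}
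\hat g=N^2\big(-du\,dV-dT^2+dX^2\big)+q+R^2d\Omega_3^2 .
\end{equation}

Now let $\mathcal B$ be the set of all solutions of (\ref{constraint}) with $R>0$, $\alpha\in\mathbb R/2\pi\mathbb Z$ and $T,X,V$ real, and put $\mathcal M=\mathcal B\times S^3$. Since $u$ and $T$ cannot vanish together, $\mathcal B$ is an analytic 4-manifold and (\ref{ext}) is an analytic tensor on $\mathcal M$. The set $u\ne0$ consists of four regions, one over each quadrant. Each is isometric to the original region under $(U,r)\to(|U|,|r|)$. Neighbouring regions meet along $u=0$, so $\mathcal M$ is connected.

We must check that (\ref{ext}) is nondegenerate at $u=0$. There $T\neq0$, and $(R,\alpha,V,X)$ are coordinates on $\mathcal B$. By (\ref{polar}) and the differential of (\ref{constraint}), the volume form of $\mathcal B$ is
\begin{equation}
\begin{aligned}
R^2sc\;dR\wedge d\alpha\wedge dt\wedge dx&=\frac{RN}{u}\,dR\wedge d\alpha\wedge dT\wedge dX\\
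&=-\frac{RN}{2T}\,dR\wedge d\alpha\wedge dV\wedge dX .
\end{aligned}
\end{equation}
It is regular and nonzero everywhere. Hence $\mathcal M$ is oriented, and $\hat g$ is nondegenerate and by continuity Lorentzian. The metric induced on $u=0$ contains no $dV$, so this set is a null hypersurface generated by $\partial/\partial V$.

In the 3-form the only term in question is $RNu\,dt\wedge dx\wedge(c^2d\alpha)$. The two forms
\[
u^3dt\wedge dx=u\,dT\wedge dX-du\wedge(T\,dX-X\,dT),\qquad
u\,dt\wedge dx\wedge du=-\frac{dV\wedge dX\wedge du}{2T}
\]
are analytic at $u=0$. It therefore suffices that $c^2d\alpha$ is locally an analytic multiple of $du$ plus $u^2$ times an analytic 1-form. Near $c=0$ this holds because $c/u$ is analytic. Near $s=0$ the function $s/u$ is analytic, and it follows on solving (\ref{du}) for the first $d\alpha$.

The field equations are analytic identities that hold on an open subset of the connected manifold $\mathcal M$, so they hold everywhere. \emph{Hence $(\mathcal M,\hat g,A_{(3)})$ is an analytic solution containing the selfdual string}, which proves (a).

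\section{Geodesics and parallelly propagated curvature}

Let $\gamma(\lambda)$ be an affinely parametrised geodesic, let a prime denote $d/d\lambda$, and put $\epsilon=\hat g(\gamma',\gamma')$. We write $n(\lambda)$ for its position on the unit 3-sphere. Where $u\neq0$ the warped product (\ref{sol}) gives, as in \cite{chr,lp},
\begin{equation}\label{U}
U''=\epsilon U,\qquad \mu\equiv U'^2-\epsilon U^2=\text{const}.
\end{equation}
The projection of $\gamma$ to the brane is a geodesic of $g_6$ with affine parameter $\nu$, where $d\nu=d\lambda/U^2$, and with squared velocity $-\mu$. The energy $E=U^2s^2t'$, the momentum $S=U^2s^2x'$ and the total angular momentum $L=R^2|n'|$ are conserved. With $P=E^2-S^2$ and a dot for $d/d\nu$, the radial motion is
\begin{equation}\label{radial}
\dot r^2=P-\Phi(r),\qquad \ddot r=-\tfrac12\frac{d\Phi}{dr},\qquad \Phi=\mu s^2+L^2s^2c^2 .
\end{equation}
The constants $\mu$ and $P$ are called $a^2$ and $\Lambda^2$ in \cite{kerimo}. From $\rho=Ur$ we find $\rho''=\epsilon\rho+\ddot r/U^3$, and $\ddot r=-sc^3(\mu+L^2\cos2\alpha)$. Therefore
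\begin{equation}\label{rho}
\rho''=\epsilon\rho-\frac{\mu+L^2\cos2\alpha}{R^4}\,\rho,\qquad P=(U\rho'-\rho U')^2+\Phi .
\end{equation}
Equations (\ref{U}) and (\ref{rho}), and the constancy of $L$ and $P$, are identities between analytic functions on the tangent bundle of $\mathcal M$. They hold on a dense set, and so they hold for every geodesic, including those inside a horizon. For fixed $\epsilon,\mu,L$ they form a regular system for $(U,\rho)$ in the plane with the origin removed.

We first show that \emph{a geodesic exists for as long as the corresponding solution of this planar system does}. Write $\xi^i=(R,\alpha)$, and add the term $-W(uV+T^2-X^2-1)$, with a multiplier $W$, to the Lagrangian given by (\ref{ext}). Varying $T$, $X$, $V$ and $\xi^i$ gives
\begin{gather}
(N^2T')'=WT,\qquad (N^2X')'=WX,\qquad (N^2u')'=Wu,\label{lin1}\\
\big[(N^2V')'-WV\big]\,\partial_iu=(2q_{ij}\xi'^j)'-\partial_iq_{jl}\,\xi'^j\xi'^l-\kappa\,\partial_i(N^2)-\frac{L^2}{R^4}\,\partial_i(R^2),\label{lin2}
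\end{gather}
where
\[
\kappa=-u'V'-T'^2+X'^2=N^{-2}\big[\epsilon-q(\xi',\xi')-L^2/R^2\big].
\]
With $f=Nu=U\rho/R$, the last equation of (\ref{lin1}) gives $W=N^2f''/f-NN''$. Expanding $f''$ we obtain
\begin{equation}\label{W}
W=N^2\Big[2\epsilon-\frac{\mu+L^2\cos2\alpha}{R^4}+R\Big(\frac1R\Big)''-\frac{2(U'^2+\rho'^2)}{R^2}\Big]-NN'' .
\end{equation}
Since $u$ and $T$ never vanish together, (\ref{lin1}) defines $W$ as an analytic function on the tangent bundle, so (\ref{W}) holds also at $u=0$. Recall that $du\ne0$. Then (\ref{lin1}) and (\ref{lin2}) are linear equations for $T,X,V$ whose coefficients and sources are regular functions of the planar solution. If that solution is regular at a finite $\lambda_*$, then $T,X,V$ and their derivatives have limits there, and $n'$ is bounded. So $(\gamma,\gamma')$ stays in a compact set and $\gamma$ continues past $\lambda_*$.

It remains to study the planar system. By (\ref{U}), $U$ is defined for all $\lambda$. While $R$ is bounded away from zero, (\ref{rho}) gives $|\rho''|\le C|\rho|$. A solution can therefore end only at a zero of $U$, and at such a zero $U'^2=\mu$. There are three cases.

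\emph{Case 1: $\mu\le0$ and $U$ not identically zero.} Then $U$ has no zero, and the geodesic is complete.

\emph{Case 2: $\mu>0$.} This includes all timelike geodesics, since these cannot lie in the null hypersurface $U=0$. It also includes every geodesic that reaches $z=\infty$ at finite $\lambda$. Let $\lambda$ increase to a zero $\lambda_*$ of $U$. Then
\begin{equation}\label{late}
|U|\sim\sqrt\mu\,(\lambda_*-\lambda),\qquad \nu\to\infty,\qquad |U|\,\nu\to1/\sqrt\mu .
\end{equation}
The variable $r=\rho/U$ may now have either sign. By (\ref{radial}) it is periodic or eventually monotonic in $\nu$. So either it stays bounded or $|r|\to\infty$. In the second event $P\ge\mu$, because $\Phi\to\mu$.

If $|r|\to\infty$ and $P>\mu$, then $|r|/\nu\to\sqrt{P-\mu}$, and (\ref{late}) gives
\begin{equation}
R\to\sqrt{P/\mu-1}>0 .
\end{equation}
The geodesic passes through a regular point of the AdS horizon. The curvature, the 3-form and all their covariant derivatives are analytic in $\lambda$ in any parallelly propagated frame.

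If $|r|\to\infty$ and $P=\mu$, then $\dot r^2=c^2(\mu-L^2s^2)\le\mu/(1+r^2)$, so $r^2=O(\nu)$. This estimate also holds if $r$ is bounded. In both situations $R^2=U^2(1+r^2)=O(1/\nu)$ tends to zero, and the geodesic ends. To find the curvature we use the equations $\widehat{\rm Ric}=-6\hat g+{\rm Ric}_6$ and $({\rm Ric}_6)_{ab}=\frac14F_{acd}F_b{}^{cd}$ of \cite{lp}. The two orthonormal components of $F_{(3)}$ have magnitude $2|c|^3$. Hence ${\rm Ric}_6$ equals $2c^6g_6$ along the sphere and $-2c^6g_6$ along $(t,x,r)$, and
\begin{equation}\label{ricci}
\widehat{\rm Ric}(\gamma',\gamma')+6\epsilon=\frac{2(\mu+2L^2c^2)}{U^4(1+r^2)^3}\ \ge\ \text{const}\cdot\nu\ \to\ \infty .
\end{equation}

\emph{Case 3: $U\equiv0$.} The geodesic lies in the AdS horizon, $\mu=0$, $\epsilon\ge0$ and $\rho''=\epsilon\rho+L^2/\rho^3$. If $\epsilon=0$ it is a generator, $\rho$ is constant, and it is complete. If $L\ne0$, conservation of $\rho'^2-\epsilon\rho^2+L^2/\rho^2$ keeps $\rho$ away from zero, and it is again complete. There remain spacelike geodesics with $L=0$, some of which reach $R=0$ at finite $\lambda$. Evaluating $R''$ from (\ref{U}) and (\ref{rho}) on all $L=0$ geodesics through a point with $U=0$, we find the Hessian of $R$ on $\mathcal B$ at that point,
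\[
\nabla\nabla R=R\,\hat g+(R^{-1}-R^{-3})\,dU^2 .
\]
Equation (\ref{U}) says that $\nabla\nabla U=U\hat g$, so $dU$ is parallel along our geodesic. We may thus choose a parallel vector $Z$ tangent to $\mathcal B$ with $dU(Z)=1$, and a parallel unit vector $e$ tangent to the sphere. The curvature formula for a warped product gives
\begin{equation}
\widehat{\rm Riem}(Z,e,Z,e)=-\frac{\nabla\nabla R(Z,Z)}{R}=\frac1{R^4}-\frac1{R^2}-\hat g(Z,Z),
\end{equation}
which diverges as $R\to0$.

\emph{Hence every geodesic of $\mathcal M$ is complete or reaches $R=0$ with unbounded parallelly propagated curvature. A geodesic reaching $z=\infty$ at finite $\lambda$ crosses the horizon precisely when $|r|\to\infty$ and $P>\mu$.} This proves (b).

Two families of singular orbits are absent from \cite{kerimo}. The radial orbits with $P=\mu$ escape to $r=\infty$, but with $r\propto\nu^{1/2}$ in place of the behaviour $r\propto\nu$ assumed there, and (\ref{ricci}) diverges along them. The orbits with $0<P<\mu$ pass repeatedly through the string horizon, and they form an open set of timelike geodesics ending on the singularity.

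\section{Absence of a Lipschitz extension}

Unbounded curvature does not exclude an extension with a Lipschitz metric, as a thin wall shows, so (c) needs a separate argument. In this section $\mathcal N$ is either $\mathcal M$ or its universal cover. The results of Section 3 and the action of $SO(4)$ on $S^3$ apply to both.

Suppose that $\mathcal N$ is smoothly and isometrically embedded as an open subset of a seven-dimensional manifold with a locally Lipschitz Lorentzian metric, and that it has a boundary point $p$ there. Take a coordinate ball $D$ centred at $p=0$, and let $|\cdot|$ denote the Euclidean norm of components. We choose $D$ so that the metric is uniformly close to the Minkowski metric, and in particular all vectors within distance $1/2$ of $\pm\partial_0$ are timelike. The Christoffel symbols are bounded on $D\cap\mathcal N$. Below, $C$ denotes constants depending only on these bounds and on the geodesic and frame to be chosen.

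\emph{Some timelike geodesic of $\mathcal N$ reaches a boundary point in $D$ at finite $\lambda$, with bounded coordinate velocity.} Statements of this kind are known \cite{gl,sbierski}, and we include a short proof. For small $\tau$, consider the geodesics of $\mathcal N$ that start within $2\tau$ of $p$ with velocity within $1/4$ of $\pm\partial_0$. As long as they exist and $\lambda\le\tau$, they have bounded velocity and stay within $O(\tau^2)$ of a coordinate straight line. If one of them fails to exist on $[0,\tau]$ we are done, so suppose all exist. Start at a point of $\mathcal N$ within $\tau^2$ of $p$, with velocity $\partial_0$. At $\lambda=\tau$ we arrive at a point $p_1=\tau\partial_0+O(\tau^2)$ of $\mathcal N$. The map
\[
v\mapsto\exp_{p_1}\!\big(\tau(v-\partial_0)\big)=\tau v+O(\tau^2),\qquad |v|\le\tfrac14,
\]
is continuous and takes values in $\mathcal N$. By Brouwer's fixed point theorem it has a zero when $\tau$ is small. Then $p\in\mathcal N$, a contradiction.

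Let $\gamma$, defined for $\lambda<\lambda_*$, be such a geodesic, and let $e(\lambda)$ be a parallel orthonormal frame along it. As a matrix of coordinate components, $e$ is bounded, has a bounded inverse and is Lipschitz in $\lambda$. For a complete Killing vector $K$, define a column vector $b(\lambda)$ and a matrix $B(\lambda)$ by
\[
K=e_i\,b^i,\qquad \nabla_{e_j}K=e_i\,B^i{}_j .
\]

\emph{The components $b$ and $B$ stay bounded as $\lambda\to\lambda_*$.} To see this, fix $\lambda_1<\lambda_2<\lambda_*$ and a small $\delta>0$, and put
\[
\tau=\lambda_*-\lambda_1,\qquad m=1+\sup_{[\lambda_1,\lambda_2]}(|b|+|B|),\qquad \theta=\delta/m .
\]
Let $\varphi_\sigma$ be the flow of $K$, and let $\lambda\in[\lambda_1,\lambda_2]$. The flow preserves $K$ and the connection. So along the orbit $\sigma\mapsto\varphi_\sigma(\gamma(\lambda))$, the components of $K$ and $\nabla K$ in the frame $d\varphi_\sigma e(\lambda)$ keep the values $b(\lambda)$ and $B(\lambda)$. It follows that the frame
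\[
\Pi(\sigma)=d\varphi_\sigma e(\lambda)\,\exp(-\sigma B(\lambda))
\]
is parallel along the orbit, and that the velocity of the orbit is $\Pi\exp(\sigma B)\,b$. For $0\le\sigma\le\theta$, while the orbit is in $D$, its coordinate speed is at most $C|\Pi||b|$ and $|d\Pi/d\sigma|\le C|\Pi|^2|b|$. Now $\theta|b|\le\delta$. For $\delta$ small enough, independently of $\lambda_1$ and $\lambda_2$, the orbit therefore stays in $D$, and the frame $\tilde e(\lambda)=d\varphi_\theta e(\lambda)$ satisfies
\begin{equation}\label{hol}
\tilde e(\lambda)=e(\lambda)\exp(\theta B(\lambda))+O(\theta|b(\lambda)|).
\end{equation}
In particular $\tilde e$ is bounded. It is parallel along the geodesic $\varphi_\theta\circ\gamma$, which lies in $D$ and whose velocity has constant components in this frame. Thus $\tilde e(\lambda)-\tilde e(\lambda_1)=O(\tau)$, and the same is true of $e$. Comparing (\ref{hol}) at $\lambda$ and $\lambda_1$ gives
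\[
\big|\exp(\theta B(\lambda))-\exp(\theta B(\lambda_1))\big|\le C\big(\tau+\theta|b(\lambda)|+\theta|b(\lambda_1)|\big).
\]
For small $\delta$ the left side is at least $\frac12\theta|B(\lambda)-B(\lambda_1)|$. Also $|b'|\le C|B|$, so $|b(\lambda)|\le|b(\lambda_1)|+Cm\tau$. Dividing by $\theta$ and taking the supremum over $\lambda$, we obtain
\begin{equation}
m\le C\big(1+|b(\lambda_1)|+|B(\lambda_1)|\big)+\frac{C\tau}{\delta}\,m .
\end{equation}
Choose $\lambda_1$ so that $C\tau/\delta\le1/2$. Then $m$ is bounded independently of $\lambda_2$, as claimed.

We apply this to the six rotation generators $K_A$ of $S^3$. If $\langle\,,\rangle$ and $\nabla^S$ are the metric and connection of the unit sphere, then
\[
\nabla_{\gamma'}K_A=\frac{R'}{R}K_A+\nabla^S_{n'}K_A-R\,\langle n',K_A\rangle\,\nabla R .
\]
On the unit sphere the standard generators obey $\sum_A|K_A|^2=3$, $\sum_A\langle v,K_A\rangle^2=|v|^2$ and $\sum_A|\nabla^S_vK_A|^2=2|v|^2$. The first of these removes the cross terms. From $R=|U|\sqrt{1+r^2}$ and (\ref{sol}) we have $\hat g(\nabla R,\nabla R)=R^2+s^4$. Therefore
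\begin{equation}\label{sum}
\sum_A\hat g(\nabla_{\gamma'}K_A,\nabla_{\gamma'}K_A)=3R'^2+(2+R^2+s^4)\frac{L^2}{R^2},
\end{equation}
and the left side has just been shown to be bounded.

But $\gamma$ is an incomplete timelike geodesic, so it belongs to Case 2 and $R\to0$. Equation (\ref{sum}) then forces $L=0$ and bounded $R'$. Bounded $R'$ gives $R=O(\lambda_*-\lambda)=O(|U|)$, so $r$ is bounded. For $L=0$ the potential is $\Phi=\mu r^2/(1+r^2)$, and bounded motion in it is either $r\equiv0$ or periodic and nonconstant. The first alternative would put a timelike curve inside a null hypersurface. In the second,
\[
R'=|U|'\sqrt{1+r^2}+\frac{r\dot r}{|U|\sqrt{1+r^2}}
\]
is unbounded, because $r\dot r$ is a nonzero periodic function of $\nu$ and $U\to0$. This is a contradiction. \emph{Hence $\mathcal N$ has no locally Lipschitz extension.}

\section{Other solutions on the brane}

The regularity of the AdS horizon depends only on the behaviour of the brane metric at large $r$. Split the brane coordinates $x^a$ into $p+1$ world-volume coordinates and transverse coordinates $w^i$, with $r=|w|$. Suppose that at large $r$
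\begin{equation}\label{fall}
\hat g=\frac{dU^2}{U^2}+U^2\Big[\eta_{ab}+\frac1{r^2}\,h_{ab}\Big(\frac1r,\frac wr\Big)\Big]dx^adx^b,
\end{equation}
where $h_{ab}$ is analytic in its arguments near $1/r=0$, for all directions $w/r$. Introduce the AdS embedding coordinates
\[
Y^a=Ux^a,\qquad \bar U=\frac1U+U\eta_{ab}x^ax^b,\qquad U\bar U-\eta_{ab}Y^aY^b=1 .
\]
Let $Y_\perp=Uw$ and $\rho=|Y_\perp|$, and put $\omega^a=U\,dY^a-Y^adU=U^2dx^a$. Then
\begin{equation}\label{general}
\hat g=-dU\,d\bar U+\eta_{ab}\,dY^adY^b+\frac1{\rho^2}\,h_{ab}\Big(\frac U\rho,\frac{Y_\perp}{\rho}\Big)\,\omega^a\omega^b .
\end{equation}
This is analytic near every point with $U=0$ and $\rho>0$. By (\ref{fall}), the ratio of its determinant to that of the AdS metric is $\det(1+r^{-2}\eta^{-1}h)$, which tends to 1 there. \emph{Hence the metric continues analytically through the AdS horizon at all $\rho>0$}, which proves (d).

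Every geodesic with $\mu>0$ whose brane velocity $\dot x$ tends to a vector $v$ with nonzero transverse part crosses this horizon. Indeed, the Christoffel symbols of the brane metric are $O(r^{-3})$, so $x=v\nu+x_0+O(1/\nu)$ with $\eta(v,v)=-\mu$. Equation (\ref{U}) holds for any brane metric, and with a suitable origin of $\nu$ it gives $U^{-2}=\mu\nu^2-\epsilon/\mu$. Therefore $Y\to v/\sqrt\mu$ and $\bar U\to2\eta(v,x_0)/\sqrt\mu$. The geodesic has an endpoint at which the metric is regular, so it continues.

Condition (\ref{fall}) holds for the multi-centre selfdual strings of \cite{lp}, with $H=1+\sum_jQ_j|w-w_j|^{-2}$ and finitely many centres. Their 3-form continues as well. The components $F_{abc}$ are $r^{-3}$ times analytic functions of $(1/r,w/r)$, and $U^4dx^a\wedge dx^b\wedge dx^c$ is polynomial in the embedding coordinates, so $A_{(3)}$ is $U/\rho^3$ times an analytic form. The condition also holds for the metric of the BPS black hole in the 4-brane of \cite{lp}, and for the Schwarzschild metric on a brane of any spacetime dimension five or higher. Supersymmetry is thus not what makes the horizon regular. The factor $1/r^2$ in (\ref{fall}) cannot be replaced by $1/r$, since the string of \cite{chr} is singular along escaping orbits.

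\section{Global causal structure}

We end with the causal structure of the extended selfdual string. On $u=0$ the constraint reads $T^2-X^2=1$, so each half-axis of the $(U,\rho)$ plane carries two horizon components, distinguished by the sign of $T$. Since $t=T/u$, each component is a future horizon for one of the adjacent regions and a past horizon for the other. Every region thus has four neighbours, across its past and future string horizons and its past and future AdS horizons. In $\mathcal B$ the regions and horizon components are contractible. The universal cover of $\mathcal M$ therefore consists of copies of the original region arranged on an infinite tree with four edges at each vertex. The chain of blocks anticipated in \cite{kerimo} is the branch that uses only AdS horizons.

In the universal cover each horizon is a null hypersurface that separates the spacetime, and a future-directed causal curve can move only from its past side to its future side. A closed causal curve would have to lie in one region or in one horizon. This is impossible, because $t$ is strictly monotonic along causal curves in a region, and $V$ is strictly monotonic along causal curves in a horizon. This completes the proof of (c).

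Finally, consider a timelike geodesic that crosses an AdS horizon once. It has $P>\mu$ and enters the next region from $|r|=\infty$. By (\ref{radial}) it returns to $|r|=\infty$, possibly after crossing a string horizon, unless $P$ is a critical value of $\Phi$. That happens only for
\begin{equation}
L^2>\mu,\qquad P=\frac{(\mu+L^2)^2}{4L^2},
\end{equation}
when the geodesic spirals onto the unstable circular orbit and ends on the singularity. Every other timelike geodesic that crosses once is complete, and it crosses an AdS horizon at intervals of proper time $\pi/k$, as in pure AdS.

We have not addressed the stability of these horizons, the uniqueness of the continuation, or extensions whose metric is only continuous.

\end{document}
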